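\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,d}

\title{\textbf{Trust Under Cover}\\
\large Noisy Evidence and the Uniqueness of Reputational Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Citizens seldom learn for certain whether their government has betrayed them. In discrete time, general results on reputation under such imperfect monitoring describe limits and do not select an equilibrium. We prove a uniqueness theorem that holds at a fixed discount factor and imposes no Markov restriction. In the repeated trust game with an honest type, the equilibrium outcome is unique, and the opportunist's value rises weakly with its reputation, whenever the ordinary tax rate times the largest finite likelihood ratio of betrayal is at most one. Fixed levies always meet this condition. Uniqueness of the value extends to persistent spending needs, hidden diversion, noisy audits, and reputation-dependent tenure. The condition is necessary for a theorem of this scope, and it coincides with the condition under which cooperation is impossible without an honest type. As an application, we compute the rents of a patient government. They are unaffected by the frequency of inconclusive audits and can rise with their accuracy. Conclusive audits, however rare, eliminate betrayal by a sufficiently patient government that values office.
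\end{abstract}

\noindent\textbf{Keywords:} reputation; imperfect monitoring; uniqueness; hidden fiscal needs; audits.\\
\textbf{JEL codes:} C73; D82; D83; H11.

\section{Introduction}

Consider a government that takes an unusually large share of output and cites an emergency. Emergencies do occur, so the episode harms its reputation without proving it dishonest. The government stays in office, and citizens must decide how much to produce in the following year. Their decision depends on how they expect the government to behave. Its behavior depends in turn on how they will react to the next ambiguous episode. It is not evident that these expectations have only one consistent solution, or even that a better reputation leaves the government better off.

\citet{LL} study this kind of ambiguity in a model with two periods, a fixed levy, and confiscation that is observed without error. They obtain a unique outcome within a regular class of equilibria and use it to evaluate spending risk and verification. They leave aside recurrent needs and political turnover, and they give no equilibrium classification for proportional taxes. Behind these restrictions lies a general difficulty. When a relationship is long and conduct is observed with noise, reputation theory provides payoff bounds for very patient players and results on eventual learning. For uniqueness among all equilibria at a given discount rate, the standard recourse is to continuous time and Brownian signals \citep{FS}.

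This paper gives a uniqueness theorem in discrete time. In each period citizens produce, and an opportunistic government either keeps to the ordinary tax or betrays them. A public signal follows. The government may also choose among any number of levies and diversions, which generate further signals, and its tenure may depend on its reputation. The honest type's spending needs can follow any stochastic process.

Our first and main result rests on one inequality. Let \(g\) be the ordinary proportional tax rate. Let \(\bar\lambda\) be the largest likelihood ratio of betrayal to compliance among the signals that compliance can produce. If
\begin{equation}
 g\bar\lambda\leq1,
 \label{eq:intro}
\end{equation}
then all equilibria give the opportunist the same value, and this value is non-decreasing in its reputation. The tax base and the probability of betrayal are also determined. In a stationary economy they depend on current reputation alone, although we allow strategies to use the whole history. With a fixed levy we have \(g=0\), and the conclusion holds for every monitoring technology.

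The proof compares equilibria in pairs. It measures the extent to which one can give a higher value than another despite a worse reputation. We show that any such reversal must be followed by a larger one, which bounded payoffs rule out.

The second result is that \eqref{eq:intro} cannot be weakened. Any production stage that violates it can be placed in a two-period game with two equilibrium values. When no signal is conclusive, the same inequality is also necessary and sufficient for the repeated game without an honest type to have a unique equilibrium at every discount factor. Thus, in the trust game, the conditions that make trigger strategies useless also make the effect of reputation determinate.

We then turn to rents and verification. If no evidence is conclusive, the average payoff of a patient opportunist converges to the peak of an explicit Laffer curve. The curve depends on the shape of the Fisher information in the public signal and is independent of its scale. More frequent audits of the same kind therefore leave the limit unchanged, and a more informative audit can raise it. In contrast, a probability of conclusive detection of the order of the discount rate removes betrayal from every equilibrium, provided that office is worth something.

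The scope of the theorem has three limits. The decision that affects current production is binary, and the temptation to betray must grow with the base. A government proved to be opportunistic leaves office. Finally, when proportional taxes and conclusive evidence of betrayal are both present over an infinite horizon, the general theorem needs a bound on the discount factor. We remove that bound in the stationary economy.

\subsection{Related literature}

The closest general result is that of \citet{FS}. They give conditions under which a continuous-time reputation game has a unique sequential equilibrium, which is Markov, and they show that the corresponding game of complete information sustains only static equilibrium payoffs. Their class allows richer action sets and other payoffs, and ours does not contain it. Our contribution is to obtain uniqueness in discrete time, with signals that can move beliefs by any amount, and to identify the exact restriction on signals that a general theorem requires.

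In discrete time, \citet{KW} obtain generic uniqueness, under a restriction on beliefs, with a finite horizon and observed actions. \citet{DK} establish generic uniqueness in that setting with exogenous news about the type. \citet{Phelan} proves uniqueness among Markov equilibria when betrayal is observed and types switch. \citet{BL} allow noise in a binary communication game and obtain uniqueness within a class of Markov equilibria. Here betrayal can be hidden, the horizon can be infinite, and the Markov property is a conclusion.

For general imperfect monitoring, \citet{FL92}, \citet{Gossner}, and \citet{LW} bound the payoff of a patient player, and \citet{CMS} show that false reputations eventually disappear. The complete-information threshold that appears below is an instance of the analysis of \citet{FL94}. \citet{KLP} find that a related threshold governs long-run effort when politicians can be replaced. That more informative signals can have perverse effects is known in other reputation models \citep{EGMSW,DK}.

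Two ideas in the proofs are borrowed. Adding the incentive constraints of two candidate equilibria is the standard uniqueness argument for traffic equilibria \citep{Smith} and mean field games \citep{LasryLions}. It does not suffice here, because greater expected compliance raises the government's payoff. The main step in our proof deals with that complementarity. Treating log reputation as a budget, as we do in Section \ref{sec:rents}, follows \citet{Gossner}.

Section \ref{sec:model} describes the game. Section \ref{sec:equilibrium} presents the uniqueness theorem and its converse. Sections \ref{sec:rents} and \ref{sec:audit} treat rents and verification, and Section \ref{sec:numerics} gives examples. All proofs are in the appendix.

\section{Environment}
\label{sec:model}

\subsection{Government types and timing}

The horizon is finite or infinite, and the discount factor is \(\beta\in(0,1)\). With a finite horizon we also allow \(\beta=1\). The government is honest or opportunistic. Its \emph{reputation} \(p\) is the public probability that it is honest, and the prior lies in \((0,1]\). The honest type follows a fixed rule. The opportunist maximizes its expected discounted payoff. A period has three stages, any of which may be trivial.

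In the \emph{production stage}, the government complies or betrays. The honest type complies. If the opportunist betrays with probability \(\sigma\), citizens expect betrayal with probability \(e=(1-p)\sigma\). They are atomistic, and they simultaneously supply a base \(L\in\ell(e)\subseteq[0,1]\). The correspondence \(\ell\) has a closed graph and nonempty convex values. Every selection from it is non-increasing, and \(\ell(0)\) is a singleton. The leading example is \(\ell(e)=(1-e)^{1/\gamma}\) with \(\gamma>0\). Set values allow a binary participation decision.

Compliance pays the opportunist \(u_0(L)\), and betrayal pays \(u_1(L)\). Both \(u_0\) and \(u_1-u_0\) are continuous and non-decreasing. With a fixed levy \(r\geq0\) and an ordinary rate \(g\in[0,1)\), these payoffs are
\begin{equation}
 u_0(L)=r+gL,\qquad u_1(L)=r+L.
 \label{eq:linear}
\end{equation}
A public signal has law \(P\) after compliance and \(Q\) after betrayal. There is a set of \emph{conclusive} signals, with probability zero under \(P\) and probability \(q\in[0,1]\) under \(Q\). Outside this set, \(Q\) has a finite density \(\lambda\) with respect to \(P\). Hence \(\E_P\lambda=1-q\). Every pair \((P,Q)\) has such a decomposition. Let \(\bar\lambda\) be the essential supremum of \(\lambda\).

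In the \emph{levy stage}, the honest type finances its privately observed need. This generates a public signal with law \(F\). The opportunist chooses an action \(a\), collects \(\tau(a)\), and generates a signal with law \(F_a\). The signal can include the levy, the services delivered, and an audit report. Again a given \(F\)-null set of signals is conclusive. We place no other restriction on these laws.\footnote{An action can be a plan that responds to a transitory private shock. The opportunist has no persistent private information other than its type. Fixed levies are paid from other wealth if necessary, so we do not model insolvency.}

In the \emph{political stage}, a government with reputation \(p\) receives a prize \(C(p)\) and stays in office with probability \(\pi(p)\). Both functions are continuous and non-decreasing. An honest government that stays is secretly captured, and becomes opportunistic, with probability \(\delta\in[0,1)\). The next period thus starts at reputation \((1-\delta)p\).

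Every primitive other than \(\beta\) may depend measurably on the date and on past signals. In particular, \(F\) is a conditional law, which allows persistent needs and uncertainty about their distribution. A signal in the levy stage can also announce the next period's tax rate. Action and signal spaces are standard Borel. Stage payoffs are non-negative and uniformly bounded. The environment is \emph{finite} if each action and signal set is finite. In that case the conclusive signals are those with zero honest probability.

A government whose reputation reaches zero is \emph{exposed} and leaves office. After leaving office it receives nothing more. If every opportunistic signal law is absolutely continuous with respect to the honest one, exposure never occurs and this convention plays no role.

The benchmark of \citet{LL} is a special case. Its first period has a production stage with \(r=g=0\) and \(q=1\). A levy stage follows, in which \(a\) ranges over the support of needs, is observed, and pays \(\tau(a)=a\). Its second period repeats the production stage.

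\subsection{Beliefs and equilibrium}

An \emph{equilibrium} specifies the opportunist's mixed action, the base, and the reputation as measurable functions of the public history. At each history where the government is unexposed, we require the following.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item The opportunist's continuation strategy is optimal, and \(L\in\ell(e)\) at a production stage.
\item The reputation after a signal is a version of the conditional probability of honesty.
\item A conclusive signal leads to reputation zero. Any other signal leaves a reputation of one unchanged.
\end{enumerate}
Beliefs on null sets are otherwise free. Values need not be Markov, continuous, or monotone.\footnote{In a finite environment with no political stage, this definition covers all Nash equilibrium outcomes. Every history without a conclusive signal has positive probability. One can replace the opportunist's strategy by its conditional action distribution at each public history that it reaches, and by a best reply elsewhere, without changing beliefs or payoffs.}

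\subsection{Tax shares and evidence}

The first assumption relates the government's ordinary share of the base to the strength of inconclusive evidence.

\begin{assumption}
\label{ass:share}
At each production stage there is \(s\in[0,1)\) such that \(s\lambda\leq1\) holds \(P\)-almost surely and
\[
 u_0(L)-u_0(L')\leq s\,[u_1(L)-u_1(L')]
 \qquad\text{whenever }L>L'.
\]
\end{assumption}

For the payoffs in \eqref{eq:linear}, we take \(s=g\), and the assumption is \eqref{eq:intro}. When \(g=0\), it holds even if \(\lambda\) is unbounded. It does not restrict signals in the levy stage.

\begin{assumption}
\label{ass:discount}
Either the horizon is finite, or
\[
 \rho=\beta\sup\Big(1+\frac{sq}{1-s}\Big)<1,
\]
where the supremum is over production stages.
\end{assumption}

This holds for every \(\beta<1\) if ordinary levies are fixed (\(s=0\)) or if betrayal is never proved (\(q=0\)).

\section{Equilibrium: monotonicity and uniqueness}
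\label{sec:equilibrium}

\subsection{The global uniqueness result}

We work with the inverse reputation \(K=1/p\), in which Bayes' rule is linear. After an inconclusive production signal, for instance,
\begin{equation}
 K'=K(1-e+e\lambda).
 \label{eq:bayes}
\end{equation}
Let \(h\) be a public history at the start of a stage. Let \(\mathcal E(h)\) be the set of pairs \((K,V)\) such that the continuation game at \(h\), started from reputation \(1/K\), has an equilibrium in which the opportunist's value is \(V\). Define the \emph{discordance} at \(h\) by
\begin{equation}
 d(h)=\sup\left\{\frac{(K_1-K_2)(V_1-V_2)}{K_1+K_2}:
 (K_1,V_1),(K_2,V_2)\in\mathcal E(h)\right\},
 \label{eq:discordance}
\end{equation}
with \(d(h)=0\) if \(\mathcal E(h)\) is empty. Discordance is non-negative and bounded uniformly in \(h\). It is positive exactly when a worse reputation can yield a strictly higher value.

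\begin{lemma}
\label{lem:discordance}
Let Assumption \ref{ass:share} hold, and let \(d'\) be the supremum of discordance over the immediate successors of \(h\). Then
\[
 d(h)\leq
 \begin{cases}
 \big(1+\frac{sq}{1-s}\big)\,d'&\text{at a production stage},\\
 d'&\text{at a levy stage},\\
 \beta d'&\text{at a political stage}.
 \end{cases}
\]
\end{lemma}

The production stage is the difficult one. A government with a worse reputation may be expected to behave so much better that it enjoys a larger base. This current advantage could create a reversal where none exists later. However, a larger base also raises the temptation to betray, so the better behavior needs stronger penalties after adverse signals. Since those signals also follow compliance, the penalties are costly to a government that complies. Assumption \ref{ass:share} makes this cost at least as large as the ordinary tax on the additional base.

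\begin{theorem}
\label{thm:unique}
Let Assumptions \ref{ass:share} and \ref{ass:discount} hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item \textbf{Monotonicity.} In every continuation game, if \(p_1<p_2\), each equilibrium value at \(p_1\) is at most each equilibrium value at \(p_2\). Hence at most countably many priors admit more than one value.
\item \textbf{Uniqueness.} Suppose \(\ell\) is single-valued at every history. Then, at every history \(h\) and reputation \(p>0\), all equilibria give the same value \(V(h,p)\). At a production stage where \(\ell\) is strictly decreasing and \(u_1-u_0\) is strictly increasing, they give the same \(e\) and \(L\). At a levy stage, any two give the same posterior after \(F\)-almost every signal whose continuation value is strictly increasing in reputation.
\item \textbf{Existence.} A finite environment has an equilibrium at every prior. If \(\ell\) is also single-valued at every history, \(V(h,\cdot)\) is continuous on \((0,1]\).
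\end{enumerate}
\end{theorem}

Two histories with the same continuation game have the same set \(\mathcal E(h)\). So if the primitives are governed by a public Markov state, the objects in part (ii) depend only on that state and on reputation. In the two-period model of \citet{LL}, part (ii) shows that their regularity restriction is not needed for uniqueness.

\subsection{A necessary and sufficient condition on evidence}

Call a production stage \emph{standard} if it has finitely many signals, \(P\neq Q\), the payoffs \eqref{eq:linear}, and a continuous, strictly decreasing function \(\ell\) with \(\ell(0)=1\) and \(\ell(1)=0\).

\begin{theorem}
\label{thm:converse}
For a standard production stage, the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item \(g\bar\lambda\leq1\).
\item Every finite environment with a finite horizon, whose nontrivial production stages are copies of this one, has a unique equilibrium value at every prior.
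\end{enumerate}
If \(q=0\), they are also equivalent to the following.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em,start=3]
\item When the stage is repeated forever by a government known to be opportunistic, which is never removed, perpetual betrayal is the only perfect public equilibrium for every \(\beta<1\).
\end{enumerate}
\end{theorem}

When \(g\bar\lambda>1\), one signal is accurate enough to deter betrayal cheaply. A government that stands to lose more after this signal can then gain from having a worse reputation. An earlier choice that affects reputation becomes self-fulfilling, and two equilibria result. The construction chooses the surrounding prizes to produce this effect. We do not claim that every game with \(g\bar\lambda>1\) has several equilibria at a positive prior.

\section{Noisy evidence and opportunistic rents}
\label{sec:rents}

The \emph{stationary economy} repeats a standard production stage forever, with no other stages, and satisfies \(g\bar\lambda\leq1\). In this section \(q=0\), so we may take \(P\) to have full support. Theorem \ref{thm:unique} gives a unique outcome at each discount factor. Write \(V_\beta(p)\) for the opportunist's value.

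Let \(P_e=(1-e)P+eQ\). For \(0<e<1\), define
\begin{equation}
 I(e)=\sum_y\frac{[Q(y)-P(y)]^2}{P_e(y)},
 \qquad
 \theta(e)=\frac{\int_0^e\xi I(\xi)\dd\xi}{\int_0^e I(\xi)\dd\xi}.
 \label{eq:theta}
\end{equation}
Here \(I(e)\) is the Fisher information in one signal about the probability of betrayal, and \(0<\theta(e)<e\). When citizens expect betrayal with probability \(e\), an opportunist that betrays with probability \(\theta(e)\) keeps its expected log reputation constant.

\begin{theorem}
\label{thm:limit}
In the stationary economy with \(q=0\), for every \(p\in(0,1)\),
\begin{equation}
 \boxed{\lim_{\beta\to1}(1-\beta)V_\beta(p)=r+v^*,
 \qquad
 v^*=\sup_{0<e<1}\ell(e)\,[g+(1-g)\theta(e)].}
 \label{eq:limit}
\end{equation}
\end{theorem}

A government committed to compliance would collect \(g\) from the base. One committed to its preferred frequency of betrayal would collect \(\max_e\ell(e)[g+(1-g)e]\). These are the lower and upper bounds of \citet{FL92} for this game, and \eqref{eq:limit} locates the equilibrium payoff between them. For \(\ell(e)=(1-e)^{1/\gamma}\), the expansion \(\theta(e)=e/2+o(e)\) shows that
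\begin{equation}
 v^*>g\quad\text{whenever}\quad g<\frac{\gamma}{\gamma+2}.
 \label{eq:excess}
\end{equation}
In particular, with a fixed levy, every finite inconclusive monitoring technology leaves the opportunist an additional rent.

\section{Conclusive audits and citizen welfare}
\label{sec:audit}

Remain in the stationary economy, with \(\ell(e)=(1-e)^{1/\gamma}\). This supply arises when a citizen's surplus, before the fixed levy, is
\[
 w(e)=(1-g)\max_{L\geq0}\Big\{(1-e)L-\frac{L^{1+\gamma}}{1+\gamma}\Big\}.
\]
The scale of the labor cost normalizes the base under full trust to one. We measure the cost of betrayal by
\[
 \mathcal L_\beta(p)=(1-\beta)\,\E\sum_{t\geq0}\beta^t\,[w(0)-w(e_t)],
\]
where the sum runs over the government's tenure and the expectation includes its type.

\begin{proposition}
\label{prop:audit}
Fix \(p\in(0,1)\).
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
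\item If \(q=0\), then \(\liminf_{\beta\to1}\mathcal L_\beta(p)\geq(1-p)(v^*-g)\). Moreover, \(v^*\) is unchanged if the signal is observed only with an independent probability \(\alpha>0\) in each period.
\item If \(q>0\), the equilibrium outcome is unique for every \(\beta<1\). Betrayal never occurs, so that \(\mathcal L_\beta(p)=0\), if and only if
\begin{equation}
 \beta q\,(r+g)\geq(1-\beta)(1-g).
 \label{eq:deterrence}
\end{equation}
\end{enumerate}
\end{proposition}

It is immediate that \eqref{eq:deterrence} makes compliance an equilibrium. The point of part (ii) is that no other outcome survives, however poor the initial reputation. The effect of verification thus depends on what is verified. The audits of \citet{LL} expose an opportunist that has refrained from confiscation, and so weaken its restraint. The audits in part (ii) expose one that has betrayed. Under the condition in \eqref{eq:excess}, an audit that satisfies \(g\bar\lambda\leq1\) and only raises suspicion cannot achieve the same result, even if it takes place in every period.

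\section{Numerical illustrations}
\label{sec:numerics}

Both examples take \(g=0\) and \(\gamma=1\). The most that a government could seize per period by committing to a frequency of betrayal is then \(1/4\).

In the first, a real emergency requires the whole output with probability \(\phi\). Betrayal consists of declaring an emergency whether or not one occurs, and citizens see only the declaration. After a change of units this is a standard stage, in which the declaration has probability \(\phi\) under \(P\) and one under \(Q\). We obtain
\[
 I(\xi)=\frac{1-\phi}{(1-\xi)[\phi+(1-\phi)\xi]},
 \qquad
 \theta(1/2)=1-\frac{\log[(1+\phi)/(2\phi)]}{(1-\phi)\log[(1+\phi)/\phi]}.
\]
Evaluating \eqref{eq:limit} at \(e=1/2\) gives \(v^*>0.105\) for \(\phi=0.1\), \(v^*>0.070\) for \(\phi=0.01\), and \(v^*>0.025\) for \(\phi=10^{-6}\). In the patient limit, an emergency that occurs once in a million periods lets the opportunist obtain a tenth of the commitment maximum.

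In the second, set \(\phi=1/2\). Then \(I(\xi)=1/(1-\xi^2)\), and the same evaluation gives \(v^*>0.130\). Now suppose that each declaration is lost from the public record with probability one half. The Fisher information becomes \(1/[(1+\xi)(3-\xi)]\), which is decreasing on \([0,1]\). Hence \(\theta(e)<e/2\) and \(v^*\leq0.125\). The complete record is more informative in the sense of Blackwell, and it gives the opportunist strictly more.

\section{Conclusion}

Noisy evidence need not make a long fiscal relationship indeterminate. If the ordinary tax share is small relative to the chance that compliance looks like betrayal, reputation determines the government's value, the tax base, and the risk of confiscation. The argument applies to general processes for spending needs and to general audit technologies in the levy stage. Its restriction on evidence of betrayal is exact for the class of games considered.

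Some cases remain outside the theorem. Citizens may have to anticipate a choice among three or more tax rates. The opportunist may have persistent private information of its own. It may also be secretly replaced by an honest government, as in \citet{Phelan}. We do not know which of these features are compatible with uniqueness under general monitoring.

\appendix

\section{Proofs}

When two equilibria of the same continuation game are compared, \(\Delta\) denotes the value of a variable in the first minus its value in the second. Primes refer to the start of the next stage, and \(V'=0\) after exposure. The continuation of an equilibrium at an unexposed history is an equilibrium. Thus, after any signal that exposes the government in neither equilibrium,
\begin{equation}
 \Delta K'\,\Delta V'\leq d'\,(K_1'+K_2').
 \label{eq:A-next}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:discordance}]
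Take two equilibria at \(h\) with \(K_1>K_2\). Inequalities \eqref{eq:A-production} and \eqref{eq:A-levy} below do not use this ordering, and we will also apply them when \(K_1=K_2\).

\emph{Production stage.} In equilibrium \(i\), the returns to compliance and betrayal are
\[
 U_i^0=u_0(L_i)+\E_P V_i',\qquad
 U_i^1=u_1(L_i)+\E_P[\lambda V_i'].
\]
Put \(m_i=(K_i-1)(1-\sigma_i)\) and \(b_i=(K_i-1)\sigma_i\). Then \(1+m_i=K_i(1-e_i)\) and \(b_i=K_ie_i\). By \eqref{eq:bayes}, \(K_i'=1+m_i+b_i\lambda\) holds \(P\)-almost surely, so \(\E_PK_i'\leq K_i\).

Optimality gives \(V_i\geq U_i^0\), with equality if \(m_i>0\), and \(V_i\geq U_i^1\), with equality if \(b_i>0\). It follows that \(\Delta m\,\Delta(V-U^0)\leq0\) and \(\Delta b\,\Delta(V-U^1)\leq0\). Adding these inequalities yields
\begin{equation}
 \Delta K\,\Delta V\leq\Phi+\E_P[\Delta K'\,\Delta V'],
 \label{eq:A-production}
\end{equation}
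where
\[
 \Phi=\Delta m\,\Delta u_0+\Delta b\,\Delta u_1
 =\Delta K\,\Delta u_0+\Delta b\,\Delta(u_1-u_0).
\]
If \(\Phi\leq0\), then \eqref{eq:A-next} gives \(\Delta K\,\Delta V\leq d'(K_1+K_2)\), which suffices.

Suppose \(\Phi>0\). Clearly \(L_1\neq L_2\). If \(L_1<L_2\), then \(e_1\geq e_2\) and \(\Delta b\geq0\), so the second expression for \(\Phi\) is non-positive. Therefore \(L_1>L_2\) and \(e_1\leq e_2<1\). Since \(\ell(0)\) is a singleton, \(e_2>0\) and \(b_2>0\). Also
\[
 \Delta m=K_1(1-e_1)-K_2(1-e_2)>0,
\]
so \(m_1>0\). Compliance is thus optimal in the first equilibrium, and betrayal is optimal in the second. This gives \(\Delta U^1\leq\Delta V\leq\Delta U^0\). By Assumption \ref{ass:share},
\begin{equation}
 (1-s)\Delta V\leq\Delta U^0-s\,\Delta U^1
 \leq\E_P[(1-s\lambda)\Delta V'].
 \label{eq:A-tilt}
\end{equation}

Next we show that the order of reputations is preserved. We have \(0<\Phi\leq(s\Delta m+\Delta b)\Delta u_1\) and \(\Delta u_1\geq0\), so
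\begin{equation}
 s\Delta m+\Delta b>0.
 \label{eq:A-order}
\end{equation}
Hence \(\Delta m+z\Delta b>0\) on the interval \(Z=\{z\geq0:sz\leq1\}\). This interval contains \([0,1]\) and, almost surely, \(\lambda\). On \(Z\) define
\[
 R(z)=\frac{K_1(1-e_1+e_1z)+K_2(1-e_2+e_2z)}{\Delta m+z\Delta b},
 \qquad f(z)=(1-sz)R(z).
\]
Inequality \eqref{eq:A-next} now reads \(\Delta V'\leq d'R(\lambda)\). Differentiation and \eqref{eq:A-order} give
\[
 R'(z)=\frac{2K_1K_2(e_2-e_1)}{(\Delta m+z\Delta b)^2}\geq0,
 \qquad
 f''(z)=-2R'(z)\,\frac{s\Delta m+\Delta b}{\Delta m+z\Delta b}\leq0.
\]
The weights \(1-s\lambda\) in \eqref{eq:A-tilt} are non-negative. Jensen's inequality and the monotonicity of \(R\) therefore imply
\[
 (1-s)\Delta V\leq d'\,\E_Pf(\lambda)\leq d'f(1-q)
 \leq d'(1-s+sq)R(1).
\]
Since \(R(1)=(K_1+K_2)/\Delta K\), this is the required bound.

\emph{Levy stage.} Let \(\sigma_i\) be the opportunist's mixed action, and put \(M_i=(K_i-1)\int F_a\,\sigma_i(da)\). Let \(M_i^\perp\) be the part of \(M_i\) that is singular with respect to \(F\). By Bayes' rule, \(K_i'-1\) is the density of the remaining part, and the posterior is zero \(M_i^\perp\)-almost everywhere.

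For \(\sigma_1\)-almost every action, optimality in the first equilibrium and feasibility in the second give \(\Delta V\leq\int\Delta V'\dd F_a\). The reverse inequality holds for \(\sigma_2\)-almost every action. Thus
\begin{equation}
 (K_1-1)\Delta V\leq\int\Delta V'\dd M_1,
 \qquad
 (K_2-1)\Delta V\geq\int\Delta V'\dd M_2.
 \label{eq:A-cross}
\end{equation}
Values are non-negative and vanish at exposure. Hence \(\int\Delta V'\dd M_1^\perp\leq0\leq\int\Delta V'\dd M_2^\perp\). Subtracting in \eqref{eq:A-cross} gives
\begin{equation}
 \Delta K\,\Delta V\leq\E_F[\Delta K'\,\Delta V'].
 \label{eq:A-levy}
\end{equation}
The bound follows from \eqref{eq:A-next} and \(\E_FK_i'\leq K_i\).

\emph{Political stage.} Here \(V_i=C(p_i)+\beta\pi(p_i)V_i'\) with \(p_1<p_2\). Since \(C\) and \(\pi\) are non-decreasing and \(V_2'\geq0\), we have \(\Delta V\leq\beta\pi(p_1)\Delta V'\). Moreover \(K_i'=K_i/(1-\delta)\), so the ratio \(\Delta K/(K_1+K_2)\) is unchanged. The bound follows.
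\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We first show that discordance vanishes. We then compare equilibria with the same reputation, and finally prove existence.

\emph{Part (i).} Let \(d_t\) be the supremum of discordance over histories at the start of period \(t\). With an infinite horizon, Lemma \ref{lem:discordance} gives \(d_t\leq\rho\,d_{t+1}\). The sequence is bounded and \(\rho<1\), so every \(d_t\) is zero. The lemma then gives \(d(h)=0\) at the other stages too. With a finite horizon, values after the last stage are zero, and the same conclusion follows by backward induction. This proves monotonicity. Priors with several values give pairwise disjoint nonempty open intervals of values, so there are at most countably many of them.

\emph{Part (ii).} Let \(\omega(h)\) be the supremum of \(|\Delta V|\) over pairs of equilibria at \(h\) with \(K_1=K_2\), or zero if there are none. Let \(\omega'\) be its supremum over the immediate successors of \(h\). Take such a pair, with common inverse reputation \(K\). By part (i), \(\Delta K'\,\Delta V'\leq0\) almost surely under the honest signal law.

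At a production stage, \(\Phi=K\,\Delta e\,\Delta(u_1-u_0)\leq0\). The left side of \eqref{eq:A-production} is zero, so \(\Phi=0\) and \(\Delta K'\,\Delta V'=0\) holds \(P\)-almost surely. After almost every signal, either the values or the reputations agree. In both cases \(|\Delta V'|\leq\omega'\). If \(\Delta e=0\), then \(\Delta L=0\) because \(\ell\) is single-valued. If \(\Delta e\neq0\), then \(\Delta u_0=\Delta u_1\), and Assumption \ref{ass:share} forces both to vanish. Current payoffs therefore agree in either case. Since \(V_i=\max\{U_i^0,U_i^1\}\), we obtain \(|\Delta V|\leq\omega'\).

At a levy stage, \eqref{eq:A-levy} likewise gives \(\Delta K'\,\Delta V'=0\) and \(|\Delta V'|\leq\omega'\), \(F\)-almost surely. We also have \(\Delta V'\leq0\) almost everywhere under \(M_1^\perp\). If \(K>1\), the first inequality in \eqref{eq:A-cross} gives \(\Delta V\leq\omega'\), and symmetry gives \(|\Delta V|\leq\omega'\). If \(K=1\), condition (c) makes the reputations agree after every signal, with the same result.

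At a political stage, \(|\Delta V|\leq\beta\omega'\). So the supremum of \(\omega\) at the start of a period is at most \(\beta\) times its supremum at the start of the next. As in part (i), \(\omega\) vanishes everywhere. Under the stated strict monotonicity, \(\Phi=0\) implies \(\Delta e=\Delta L=0\). The claim about posteriors follows from \(\Delta K'\,\Delta V'=0\).

\emph{Part (iii).} There are countably many histories without a conclusive signal. Consider arrays that assign to each such history a mixed action and, at a production stage, a base in \([0,1]\). They form a compact convex set in the product topology. Bayes' rule determines each reputation as a positive continuous function of the array and the prior. Each continuation payoff is also continuous, by discounting and boundedness.

Map an array to the set of arrays that select, at each history, a mixture of one-stage best replies and a base in \(\ell(e)\). This correspondence has a closed graph and nonempty convex values. The Kakutani--Fan--Glicksberg theorem gives a fixed point, which is an equilibrium by the one-shot deviation principle. The same continuity shows that the bounded correspondence of equilibrium values has a closed graph over priors in \((0,1]\). It is therefore continuous when it is single-valued.
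\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:unique} with \(s=g\) shows that (i) implies (ii). For the converse, suppose \(g\bar\lambda>1\). We build a two-period game, starting from its second period.

Choose a signal \(y^+\) with \(P(y^+)>0\) and \(\lambda(y^+)=\bar\lambda>1\), and a signal \(y^-\) with \(P(y^-)>Q(y^-)\). Set
\[
 (K_1,e_1)=(9,1/4),\qquad (K_2,e_2)=(3,1/2),\qquad L_i=\ell(e_i).
\]
Then \(L_1>L_2\), and the implied betrayal probabilities \(\sigma_1=9/32\) and \(\sigma_2=3/4\) are interior. By \eqref{eq:bayes}, \(K_1'(y^+)>K_2'(y^+)\).

The second period consists of the given production stage and a prize. After \(y^-\), the prize is the constant \((1-g)L_1/[P(y^-)-Q(y^-)]\). After \(y^+\), it is a continuous, non-negative, non-decreasing function that equals zero at \(1/K_1'(y^+)\) and equals
\[
 c=\frac{(1-g)(L_1-L_2)}{Q(y^+)-P(y^+)}
\]
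at \(1/K_2'(y^+)\). After any other signal it is zero. In case \(i\), betrayal lowers the expected prize by \((1-g)L_i\), which equals its current gain. Both cases are therefore equilibria. Their values satisfy
\[
 V_1-V_2=g(L_1-L_2)-P(y^+)c
 =(L_1-L_2)\,\frac{g\bar\lambda-1}{\bar\lambda-1}>0.
\]

The first period starts from the prior \(1/6\). Its levy stage has two observed actions, both with zero payoff, and the honest type takes each with probability one half. The first action leads to the second period just described. The second leads to a prize \(C\) and to no later payoff. Choose \(C\) with \(C(1/9)=\beta V_2\) and \(C(1/3)=\beta V_1\), which is compatible with monotonicity.

If the opportunist takes the first action with probability \(4/5\), the inverse reputations after the two actions are \(9\) and \(3\), and both actions yield \(\beta V_1\). If it does so with probability \(1/5\), they are \(3\) and \(9\), and both yield \(\beta V_2\). These are two equilibria with different values, so (ii) fails.

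For (iii), let \(q=0\), and subtract \(r\) from all payoffs. Perpetual betrayal with \(L=0\) is an equilibrium. Suppose \(g\bar\lambda\leq1\), and let \(\bar V\) be the supremum of continuation values in some equilibrium. Where betrayal is certain, \(L=0\) and \(V\leq\beta\bar V\). Elsewhere compliance is optimal. Writing \(V'\) for the next period's value, we then have
\[
 (1-g)V\leq U^0-gU^1=\beta\,\E_P[(1-g\lambda)V']\leq\beta(1-g)\bar V.
\]
Hence \(\bar V=0\). This requires \(L=0\), and thus certain betrayal, at every history.

If \(g\bar\lambda>1\), let the government comply until \(y^+\) first occurs and betray thereafter. The value of the compliance phase is \(g/[1-\beta+\beta P(y^+)]\). The profile is an equilibrium if
\[
 1-g\leq\frac{\beta g\,[Q(y^+)-P(y^+)]}{1-\beta+\beta P(y^+)}.
\]
As \(\beta\to1\), the right side tends to \(g(\bar\lambda-1)>1-g\). So (iii) fails.
\end{proof}

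In the remaining proofs, primes refer to the start of the next period.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Exposure is impossible, so we may set \(r=0\). Let \(j_e=\log(1-e+e\lambda)\), and define \(A(e)=-\E_Pj_e\) on \([0,1)\) and \(B(e)=\E_Qj_e\) on \([0,1]\). Both vanish at zero. Their derivatives are \(eI(e)\) and \((1-e)I(e)\), so both are increasing and \(\theta=A/(A+B)\).

The measure \(W=(P-gQ)/(1-g)\) is a probability distribution because \(g\bar\lambda\leq1\). Put
\[
 n(e)=-\E_Wj_e=\frac{A(e)+gB(e)}{1-g},\qquad
 \kappa(e)=\frac{(1-g)\ell(e)}{A(e)+B(e)}.
\]
The function \(n\) is increasing. If \(v(e)\) denotes the maximand in \eqref{eq:limit}, direct substitution gives
\begin{equation}
 v(e)=\ell(e)-\kappa(e)B(e)=\kappa(e)n(e),\qquad 0<e<1.
 \label{eq:A-v}
\end{equation}
At any history, the returns to the two actions satisfy \(U^0-gU^1=(1-g)\beta\,\E_WV'\). Therefore
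\begin{equation}
 \begin{aligned}
 V&\geq\beta\,\E_WV'&&\text{if betrayal is optimal},\\
 V&\leq\beta\,\E_WV'&&\text{if compliance is optimal}.
 \end{aligned}
 \label{eq:A-W}
\end{equation}

\emph{Lower bound.} Fix \(\hat e\in(0,1)\) and let \(\hat\kappa=\kappa(\hat e)\). Put \(z=\log K\geq0\), so that \(z'=z+j_e\). Let \(m\geq0\) be the infimum of \(V+\hat\kappa z\) over histories. After every signal, \(\beta V'+\hat\kappa z'\geq\beta m\). If \(e\leq\hat e\), the option to betray gives
\[
 V+\hat\kappa z\geq\ell(e)-\hat\kappa B(e)+\E_Q[\beta V'+\hat\kappa z']
 \geq v(\hat e)+\beta m.
\]
If \(e>\hat e\), betrayal is optimal, and \eqref{eq:A-W} gives
\[
 V+\hat\kappa z\geq\hat\kappa n(e)+\E_W[\beta V'+\hat\kappa z']
 \geq v(\hat e)+\beta m.
\]
Thus \((1-\beta)m\geq v(\hat e)\), and
\[
 (1-\beta)V_\beta(p)\geq v(\hat e)-(1-\beta)\hat\kappa\log(1/p).
\]
Letting \(\beta\to1\) and taking the supremum over \(\hat e\) proves the lower bound.

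\emph{Upper bound.} Fix \(u>v^*\) and \(\varepsilon>0\). Since \(v(e)\geq g\ell(e)\), we have \(u>g\). At histories with \(p<1\), let \(x=\log[(1-p)/p]\), so that \(x'=x+j_\sigma\). Choose the following constants, none of which depends on \(\beta\).
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item Take \(\kappa_0>0\) such that \(g+\sigma-\kappa_0\E_{P_\sigma}j_\sigma\leq u\) for all \(\sigma\in[0,1]\). This is possible because, by Pinsker's inequality, \(\E_{P_\sigma}j_\sigma\) is at least a positive constant times \(\sigma^2\).
\item Take \(\bar\sigma\in(0,1)\) with \(\ell(\bar\sigma)<u\). Take \(J>0\) such that \(|j_\sigma(y)|\leq J\) whenever \(\sigma\leq\bar\sigma\) or \(\lambda(y)>0\).
\item Take \(x_0\) such that \(\ell((1-p)\sigma)\leq\ell(\sigma)+\varepsilon\) for all \(\sigma\) whenever \(x\geq x_0\).
\end{enumerate}
Let \(\psi\geq0\) be the function whose derivative equals \(-\kappa_0\) up to \(x_0+J\) and then rises linearly to zero at rate \(\varepsilon/J^2\), after which \(\psi=0\). Write \(-k\leq0\) for its derivative at \(x\). Then
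\begin{equation}
 \psi(x+j)-\psi(x)\leq-kj+\varepsilon\qquad\text{for }|j|\leq J.
 \label{eq:A-taylor}
\end{equation}
We claim that each history with \(p<1\) admits a distribution \(N\) over signals, under which \(x'\) is finite, such that
\begin{equation}
 V-\psi(x)\leq u+2\varepsilon+\E_N[\beta V'-\psi(x')].
 \label{eq:A-claim}
\end{equation}

If \(x<x_0\), take \(N=P_\sigma\). The opportunist's expected current payoff is at most \(g+\sigma\). Every \(x'\) lies in the range where \(\psi\) is linear, so the claim follows from (a). If \(x\geq x_0\) and \(\sigma=0\), take \(N=P\). The current payoff is \(g\), and \(x'=x\).

Now let \(x\geq x_0\) and \(\sigma>0\). If \(\ell(\sigma)-kB(\sigma)\leq u\), take \(N=Q\). Since betrayal is optimal, \(V=\ell(e)+\beta\E_QV'\), and the claim follows from (c) and \eqref{eq:A-taylor}.

Otherwise \(\ell(\sigma)-kB(\sigma)>u\), so \(\sigma<\bar\sigma\) and compliance is optimal. By continuity there is \(\hat\sigma\in(\sigma,\bar\sigma)\) with \(\ell(\hat\sigma)-kB(\hat\sigma)=u>v(\hat\sigma)\). The first identity in \eqref{eq:A-v} implies \(k<\kappa(\hat\sigma)\). The second then gives
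\[
 k\,n(\sigma)\leq\kappa(\hat\sigma)n(\hat\sigma)=v(\hat\sigma)<u.
\]
With \(N=W\), the claim follows from \eqref{eq:A-W} and \eqref{eq:A-taylor}.

Let \(\bar m\) be the supremum of \(V-\psi(x)\) over histories with \(p<1\). It is finite. Since \(\psi\geq0\), \eqref{eq:A-claim} gives \(\bar m\leq u+2\varepsilon+\beta\bar m\). Hence
\[
 (1-\beta)V_\beta(p)\leq u+2\varepsilon+(1-\beta)\psi(x).
\]
Let \(\beta\to1\), and then let \(u\downarrow v^*\) and \(\varepsilon\downarrow0\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:audit}]
\emph{Part (i).} A citizen facing no risk of betrayal could still supply \(\ell(e)\). Hence \(w(0)-w(e)\geq(1-g)e\ell(e)\). The expectation of \((1-g)e_tL_t\) is \(1-p\) times the expectation of \((1-g)\sigma_tL_t\) conditional on opportunism. The rest of the opportunist's current payoff is at most \(r+g\). Therefore
\[
 \mathcal L_\beta(p)\geq(1-p)\,[(1-\beta)V_\beta(p)-r-g],
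\]
and Theorem \ref{thm:limit} gives the bound. Observing the signal with probability \(\alpha\) multiplies \(I\) by \(\alpha\), and leaves \(\bar\lambda\) and \(\theta\) unchanged.

\emph{Part (ii).} Put \(V^0=(r+g)/(1-\beta)\). Perpetual compliance is an equilibrium exactly when \(r+1+\beta(1-q)V^0\leq V^0\), which is \eqref{eq:deterrence}. Let \(\rho=\beta(1-g+gq)/(1-g)\). If \(\rho<1\), Theorem \ref{thm:unique} gives a unique outcome and completes the proof.

Suppose \(\rho\geq1\). This means \(\beta gq\geq(1-\beta)(1-g)\), so \eqref{eq:deterrence} holds. Fix any equilibrium. The supremum \(\bar V\) of its values satisfies
\[
 \bar V\leq\max\{r+g+\beta\bar V,\ r+1+\beta(1-q)\bar V\},
\]
and \eqref{eq:deterrence} then gives \(\bar V\leq V^0\).

Suppose some unexposed history has \(V<V^0\). For small \(k>0\), the infimum \(m\) of \(V+kK\) over unexposed histories is below \(V^0\). Choose first \(\varepsilon>0\) and then \(\eta>0\) so small that
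\[
 r+g\ell(\varepsilon)\geq(1-\beta)(m+\eta)+\eta,
 \qquad \eta\leq k\varepsilon q.
\]
Take an unexposed history with \(V+kK<m+\eta\).

If \(e\leq\varepsilon\), the option to comply gives \(\beta\E_PV'\leq V-r-g\ell(\varepsilon)\leq\beta V-\eta\). Since \(\E_PK'\leq K\), we obtain \(\E_P[V'+kK']<m\), a contradiction.

If \(e>\varepsilon\), let \(N\) be the probability distribution proportional to \((1-g\lambda)P\). Betrayal is optimal, so \((1-g)V\geq U^0-gU^1\), which gives \(V\geq\rho\,\E_NV'\geq\E_NV'\). The density of \(N\) is non-increasing in \(\lambda\), so \(\E_N\lambda\leq\E_P\lambda=1-q\). By \eqref{eq:bayes}, \(\E_NK'\leq K-\varepsilon q\). Again \(\E_N[V'+kK']<m\), a contradiction.

Thus \(V=V^0\) at every unexposed history. If \(e>0\) at such a history, then \(L<1\), and betrayal yields \(r+L+\beta(1-q)V^0<V^0\). This contradicts its optimality. Betrayal therefore never occurs.
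\end{proof}

\begin{thebibliography}{99}

\bibitem[B\'enabou and Laroque(1992)]{BL}
B\'enabou, R. and Laroque, G. (1992). Using privileged information to manipulate markets: Insiders, gurus, and credibility. \emph{Quarterly Journal of Economics} 107, 921--958.

\bibitem[Cripps et~al.(2004)]{CMS}
Cripps, M., Mailath, G., and Samuelson, L. (2004). Imperfect monitoring and impermanent reputations. \emph{Econometrica} 72, 407--432.

\bibitem[Dilm\'e and Kolb(2026)]{DK}
Dilm\'e, F. and Kolb, A. (2026). Entry deterrence with public signals: Revisiting the chain-store paradox. arXiv:2611.26452.

\bibitem[Ekmekci et~al.(2022)]{EGMSW}
Ekmekci, M., Gorno, L., Maestri, L., Sun, J., and Wei, D. (2022). Learning from manipulable signals. \emph{American Economic Review} 112, 3995--4040.

\bibitem[Faingold and Sannikov(2011)]{FS}
Faingold, E. and Sannikov, Y. (2011). Reputation in continuous-time games. \emph{Econometrica} 79, 773--876.

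\bibitem[Fudenberg and Levine(1992)]{FL92}
Fudenberg, D. and Levine, D. (1992). Maintaining a reputation when strategies are imperfectly observed. \emph{Review of Economic Studies} 59, 561--579.

\bibitem[Fudenberg and Levine(1994)]{FL94}
Fudenberg, D. and Levine, D. (1994). Efficiency and observability with long-run and short-run players. \emph{Journal of Economic Theory} 62, 103--135.

\bibitem[Gossner(2011)]{Gossner}
Gossner, O. (2011). Simple bounds on the value of a reputation. \emph{Econometrica} 79, 1627--1641.

\bibitem[Kartik et~al.(2025)]{KLP}
Kartik, N., Lipnowski, E., and Pei, H. (2025). Replacement and reputation. arXiv:2512.13351.

\bibitem[Kreps and Wilson(1982)]{KW}
Kreps, D. and Wilson, R. (1982). Reputation and imperfect information. \emph{Journal of Economic Theory} 27, 253--279.

\bibitem[Lasry and Lions(2007)]{LasryLions}
Lasry, J.-M. and Lions, P.-L. (2007). Mean field games. \emph{Japanese Journal of Mathematics} 2, 229--260.

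\bibitem[Lukyanov and Ly(2026)]{LL}
Lukyanov, G. and Ly, H. (2026). The fiscal alibi: Hidden spending needs and government reputation. arXiv:2609.25072.

\bibitem[Luo and Wolitzky(2025)]{LW}
Luo, D. and Wolitzky, A. (2025). Marginal reputation. arXiv:2411.15317.

\bibitem[Phelan(2006)]{Phelan}
Phelan, C. (2006). Public trust and government betrayal. \emph{Journal of Economic Theory} 130, 27--43.

\bibitem[Smith(1979)]{Smith}
Smith, M. (1979). The existence, uniqueness and stability of traffic equilibria. \emph{Transportation Research Part B} 13, 295--304.

\end{thebibliography}

\end{document}
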